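# Stochastic GW Signal and Multi-Higgs Productions as Complementary Probes of the Higgs Potential to All Orders in $H^\dagger H$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The operator $(H^\dagger H)^3/\Lambda^2$ yields observable gravitational waves (GW) from the electroweak phase transition only when $\Lambda$ is so low that higher operators cannot be neglected. We therefore keep the whole tower $(H^\dagger H)^n$ and bound the transition analytically at one loop. For a broad class of heavy scalar sectors, the coefficients of the tower are moments of a positive measure. The couplings probed in di-Higgs, tri-Higgs and four-Higgs productions then give optimal two-sided bounds on the bubble action, and each further coupling reduces the maximal uncertainty of the potential by a factor $3+2\sqrt2$. In this class, a sound wave signal with $\Omega_{sw}h^2\ge10^{-13}$ from relativistic walls requires a trilinear coupling modifier $1.5<\kappa_3<2.7$. The lower edge needs only power counting: for coefficients of either sign, $|\kappa_3-1|\le0.5$ implies $T_n\gtrsim93$ GeV, $\alpha<0.04$ and $\beta/H_n>140$.

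## 1 Introduction

Colliders measure the Higgs potential near its minimum, while the electroweak phase transition (EWPT) depends on its shape all the way to the origin. The simplest link between the two is the SM+H6 model, in which $(H^\dagger H)^3/\Lambda^2$ is added to the Standard Model (SM) potential. In this model Gazi, Mukherjee, Niyogi and Poddar [1] quote $450\lesssim\Lambda/\text{GeV}\lesssim590$ for a strong first-order phase transition (SFOPT) with a GW signal, and $\Lambda\gtrsim340$ GeV from di-Higgs searches.

The model has a long history [2, 3]. Ellis, Lewicki and No [4] find that percolation needs $\Lambda\gtrsim545$ GeV and that LISA reaches $580$ GeV. This corresponds to $2.4\lesssim\kappa_3\lesssim2.6$. Dimensional reduction has been applied in [5, 6], and the gauge-invariant analysis [6] finds a detectable signal for $\Lambda\lesssim570$ GeV.

All these windows rely on truncating the potential, and Postma and White [7] showed that the dimension six truncation is at best qualitative. Operators up to dimension eight [8] and ten [9] have been included, and with free coefficients even the sign of $\kappa_3-1$ can change [9]. Particular non-polynomial potentials were studied in [10, 11]. The work closest to ours is by Reichert et al. [10]. For six sample potentials they found numerically that $\phi_c/T_c\ge1$ comes with an enhancement of the self-coupling by at least 50%.

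Here we derive bounds that hold at once for an infinite-dimensional class of potentials, with no truncation, and that extend to the GW parameters. We borrow two ideas. The moment problem has been applied to the derivative expansion of scattering amplitudes [12], and we apply it to the field expansion of the potential. The variational principle of [13] has been used to bound bounce actions [14], and we use it to order them. No numerical simulation is involved.

Sec. 2 sets up the potential, and sec. 3 treats the di-Higgs constraint. Nucleation is bounded in sec. 4, and sec. 5 adds the information from higher multiplicities. The GW window is derived in sec. 6. Sec. 7 collects the results and their limitations.

## 2 One-Loop Effective Potential with a Tower of Operators $(H^\dagger H)^n$

We take $(v,m_h,m_W,m_Z,m_t)=(246,\,125,\,80.4,\,91.2,\,172.5)$ GeV and define
$$
x=\frac{2H^\dagger H}{v^2}=\frac{\phi^2}{v^2},\qquad z=1-x,\qquad \tau=\frac{T^2}{v^2},\qquad E=\frac{m_h^2v^2}{8}.
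$$
Primes denote $\partial_x$. We work in the range $0\le x\le1$ and $\tau\le1/2$, that is $T\le174$ GeV. As in [1], new physics enters only through the potential.

### 2.1 Tree level potential

An analytic potential with the measured $v$ and $m_h$ has the form
$$
U=E\Big[z^2-\sum_{n\ge0}c_n\,z^{n+3}\Big].\tag{2.1}
$$
The SM+H6 model has $c_0=v^4/(m_h^2\Lambda^2)=(484\text{ GeV}/\Lambda)^2$ and $c_{n\ge1}=0$.

We call a tower **bounded** if $|c_n|\le2^{-n}|c_0|$. We call it **positive** if
$$
c_n=\int_0^{1/2}t^n\,d\rho(t),\quad d\rho\ge0,\qquad\text{i.e.}\qquad U=E\Big[z^2-\int\frac{z^3\,d\rho(t)}{1-tz}\Big].\tag{2.2}
$$
Every positive tower is bounded. SM+H6 is the case $\rho=c_0\delta_0$.

Positive towers arise as follows. Take any number of heavy scalars with mass matrix $M^2+xD$, where $0\le D\le M^2$. The two matrices need not commute. The condition $D\le M^2$ says that the radius of convergence of the expansion in $H^\dagger H$ reaches the electroweak vacuum. The eigenvalues $t_i(q)$ of
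$$
(q^2+M^2+D)^{-1/2}\,D\,(q^2+M^2+D)^{-1/2}
$$
then lie in $[0,1/2]$. Below, "$\doteq$" means equality up to a quadratic polynomial in $z$, which is absorbed in fixing $v$ and $m_h$.

Tree level exchange of singlets coupled linearly to $H^\dagger H$ gives, with $t_i=t_i(0)$ and real constants $g_i$,
$$
-\sum_i\frac{g_i^2(1-z)^2}{1-t_iz}\doteq-\sum_i g_i^2\,t_i(1-t_i)^2\,\frac{z^3}{1-t_iz}.
$$
Loops of scalars in any representation give
$$
\frac12\sum_i\int\!\frac{d^4q}{(2\pi)^4}\ln\big(1-t_i(q)z\big)\doteq-\frac12\sum_i\int\!\frac{d^4q}{(2\pi)^4}\int_0^{t_i(q)}\!\frac{z^3\,t^2dt}{1-tz}.
$$
Both contributions have the form (2.2), and so does any sum of them. Heavy fermion loops and heavy scalar self-interactions, for example, can violate positivity.

### 2.2 One loop effective potential

All terms are normalized to vanish at $x=0$. The on-shell Coleman–Weinberg term of $W$, $Z$ and $t$ is
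$$
V_{CW}=-Eb\big[x^2(\ln x-\tfrac32)+2x\big],\qquad b=\frac{12m_t^4-6m_W^4-3m_Z^4}{64\pi^2E}=0.1362 .
$$
The top quark alone contributes $b_t=0.1423$. At $T=0$ the electroweak vacuum lies below the symmetric point only if
$$
\sum_nc_n<1+b/2=1.068 ,\tag{2.3}
$$
which we require of any viable model.

The Higgs and Goldstone loops are kept at order $T^2$ with their full field dependence. They give $\frac{T^2}{24}\mathrm{Tr}\,m^2=\frac{\tau}{6}(xU)''$, which reproduces the scalar part of the thermal mass in [1, 3]. Here and below, $k=n+3$. The term multiplying $Ec_n$ becomes
$$
G_k=B_k-\frac\tau6L_k,\qquad B_k=1-z^k,\qquad L_k=2k(1-z^{k-1})+k(k-1)xz^{k-2}.
$$
Since $(k-1)xz^{k-2}\le1-z^{k-1}\le B_k$, we have
$$
B_k\Big(1-\frac{\tau k}{2}\Big)\le G_k\le B_k .\tag{2.4}
$$

For $W$, $Z$ and $t$ we keep the complete thermal functions,
$$
V_T=\frac{T^4}{2\pi^2}\big[6j_B(y_W)+3j_B(y_Z)+12j_F(y_t)\big],\qquad
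j_{B/F}(y)=\pm\int_0^\infty\! dq\,q^2\ln\frac{1\mp e^{-\sqrt{q^2+y^2}}}{1\mp e^{-q}},
$$
where $y_i=m_i\sqrt x/T$. Both functions increase with $y$.

For bosons, $\partial j_B/\partial y^2=\frac12\int_y^\infty d\omega\,\sqrt{\omega^2-y^2}/(e^\omega-1)$. Because $e^\omega-1\ge\omega$, this lies between $\pi^2/12-\pi y/4$ and $\pi^2/12$. Hence, for all $y$,
$$
\frac{\pi^2y^2}{12}-\frac{\pi y^3}{6}\le j_B\le\frac{\pi^2y^2}{12}.\tag{2.5}
$$

For fermions with $y<\pi$, the high-temperature series [15] converges, and from $y^6$ onwards its terms alternate and decrease. With $\ln a_F=2.635$,
$$
-\frac{7\zeta(3)y^6}{384\pi^2}\le j_F-\frac{\pi^2y^2}{24}-\frac{y^4}{32}\ln\frac{y^2}{a_F}\le0 .\tag{2.6}
$$
Thus $j_F\ge\pi^2y^2/24-y^3\psi(y)$, where $\psi=\frac{y}{32}\ln\frac{a_F}{y^2}+\frac{7\zeta(3)}{384\pi^2}y^3$. The slope of $\psi$ is smallest at $y^2=4.69$, where it is still positive, and $\psi(2.75)=0.0988$. Therefore
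$$
j_F\ge\frac{\pi^2y^2}{24}-\frac{y^3}{10}\tag{2.7}
$$
for $y\le2.75$. Beyond that point the right side decreases while $j_F$ increases, so (2.7) holds for all $y$.

### 2.3 Contribution from ring diagrams

Let $M_V^2$ be the $4\times4$ gauge boson mass matrix at $x=1$, and let $\Pi=\frac{11}6T^2\,\mathrm{diag}(g^2,g^2,g^2,g'^2)$. The longitudinal modes add
$$
V_{\rm ring}=-\frac{T}{12\pi}\mathrm{Tr}\big[(xM_V^2+\Pi)^{3/2}-(xM_V^2)^{3/2}-\Pi^{3/2}\big].
$$
The matrix square root is monotone, so $0\le(xM_V^2+\Pi)^{1/2}-(xM_V^2)^{1/2}\le\sqrt{11/6}\,gT$. It follows that
$$
0\ge V_{\rm ring}'\ge-\frac{gT^2}{8\pi}\sqrt{\frac{11}{6}}\,(2m_W^2+m_Z^2)\ge-0.384\,E\tau .\tag{2.8}
$$

The complete potential is $V=E\,x\,p(x,\tau)$, with
$$
p=x-2+\tau-b\big(x\ln x-\tfrac32x+2\big)+p_T+\frac1x\sum_nc_nG_k .\tag{2.9}
$$
Here $p_T=(V_T+V_{\rm ring})/(Ex)$ is homogeneous of degree one in $(x,\tau)$.

The $y^2$ terms of (2.5) and (2.7) contribute $a\tau$ to $p_T$, with $a=(2m_W^2+m_Z^2+2m_t^2)/m_h^2=5.1685$. The $y^3$ terms contribute $-0.947\sqrt{\tau x}$. Together with (2.8),
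$$
4.78\,\tau-0.95\sqrt{\tau x}\le p_T,\qquad p_T(0,\tau)\le5.17\,\tau .\tag{2.10}
$$
All results below refer to the potential (2.9).

## 3 Constraints from di-Higgs searches at the LHC Run II

Setting $\phi=v+h$ in (2.1) gives
$$
U=\frac{m_h^2}{2}h^2+\kappa_3\frac{m_h^2}{2v}h^3+\kappa_4\frac{m_h^2}{8v^2}h^4+\kappa_5\frac{m_h^2}{8v^3}h^5+\dots,
$$
$$
\kappa_3=1+2c_0,\qquad\kappa_4=1+12c_0-16c_1,\qquad\kappa_5=6c_0-32c_1+32c_2 .\tag{3.1}
$$
These modifiers exclude SM loops. At zero momentum, $V_{CW}$ shifts $\kappa_3$ by $-2b/3=-0.09$.

For SM+H6, (3.1) gives the known relation $\kappa_3=1+(685\text{ GeV}/\Lambda)^2$ [2, 8]. The values tabulated in [1] do not agree with it: at $\Lambda=500$ GeV the modifier is $2.88$, whereas [1] lists $-1.81$.

The ATLAS and CMS combination [16] gives $-0.71<\kappa_3<6.1$ at 95% CL, with the other couplings at their SM values. This means $-0.86<c_0<2.55$, or $\Lambda>303$ GeV in SM+H6.

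## 4 Thermal History of the Universe: Bounds on Nucleation

For $c_0\ge-1/4$ and $T>0$, eqs. (2.8) and (2.9) give $V'(1)\ge E\tau(1+c_0-0.384)>0$. The electroweak minimum and the critical bubble therefore lie in $x<1$.

Let $\mathcal T=\frac12\int(\nabla\phi)^2d^3r$ and $\mathcal U=\int V\,d^3r$. The least bounce action is [13]
$$
S_3=\inf\Big\{\frac{2\,\mathcal T^{3/2}}{3\sqrt3\,(-\mathcal U)^{1/2}}\ :\ 0\le\phi\le v,\ \ \mathcal U<0\Big\}.\tag{4.1}
$$
Raising $V$ pointwise can only raise $S_3$, and every trial profile gives an upper bound.

The universe starts in the symmetric phase at $\tau=1/2$. As in [1], the nucleation temperature $T_n$ is reached when $S_3/T$ first falls to 140.

### 4.1 The dimension six operator is extremal

For a positive tower, $\sum_nc_nG_k=\int\mathcal G(t)\,d\rho$, where $\mathcal G(t)=\sum_nt^nG_{n+3}$. The key property of this kernel is
$$
\partial_t^{\,j}\mathcal G\ge0\quad\text{for all }x\in[0,1],\ t\in[0,\tfrac12],\qquad\text{provided }\ \tau\le\frac{2}{2j+5}.\tag{4.2}
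$$

To prove it, put $w_k=\frac{n!}{(n-j)!}t^{n-j}$ for $n\ge j$, and let $\langle\cdot\rangle$ denote the average with these weights. The sequences $B_k/k$ and $1-\tau k/2$ are both non-increasing in $k$. Eq. (2.4) and Chebyshev's sum inequality with weights $kw_k$ then give
$$
\partial_t^{\,j}\mathcal G\ge\sum_kw_kB_k\Big(1-\frac{\tau k}2\Big)\ge\Big(1-\frac{\tau\langle k^2\rangle}{2\langle k\rangle}\Big)\sum_kw_kB_k .
$$
The weights form a negative binomial distribution. With $s=t/(1-t)\le1$,
$$
\langle k\rangle=j+3+(j+1)s\le2j+4,\qquad\mathrm{Var}\,k=(j+1)s(1+s)<\langle k\rangle .
$$
Hence $\langle k^2\rangle/\langle k\rangle<2j+5$, which proves (4.2).

The case $j=1$ gives $\int\mathcal G\,d\rho\ge c_0\,\mathcal G(0)$. **For $T\le131$ GeV, SM+H6 has the smallest action among all positive towers with the same $\kappa_3$.** Any upper limit on $\kappa_3$ from nucleation in SM+H6 in this range thus holds to all orders.

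### 4.2 No nucleation for $\kappa_3\ge2.7$

Take SM+H6 with $c_0=0.85$. Since $G_3/x=3-3x+x^2-\tau(3-2x)$, eqs. (2.9) and (2.10) give
$$
p\ge0.2776+3.23\tau+\big(1.7\tau x-0.95\sqrt{\tau x}\big)-\big(1.55-\tfrac32b\big)x+0.85x^2-bx\ln x .
$$
The first bracket is at least $-0.95^2/6.8>-0.133$. Using $\ln x\le2x-1-\ln2$, the last three terms sum to at least $-1.116x+0.577x^2$. The maximum of $\sqrt x\,(1.116-0.577x)$ is below $0.598$. Therefore
$$
p\ge a_0-a_1\sqrt x,\qquad a_0=0.144+3.23\,\tau,\qquad a_1=0.598 .
$$

This says $V\ge\frac12m^2\phi^2-\eta\phi^3$, with $m^2=m_h^2a_0/4$ and $\eta=m_h^2a_1/(8v)$. The bounce action of that cubic potential is $4.85\,m^3/\eta^2$ [17]. Minimizing over $\tau$,
$$
\frac{S_3}{T}\ge38.8\,\frac{v}{m_h}\frac{a_0^{3/2}}{a_1^2\sqrt\tau}\ge38.8\,\frac{v}{m_h}\,\frac{3\sqrt3}{2}\,\frac{0.144\sqrt{3.23}}{0.598^2}>143 .\tag{4.3}
$$

Increasing $c_0$ raises $V$, because $G_3>0$ for $\tau\le1/2$. By sec. 4.1, **no positive tower with $\kappa_3\ge2.7$ nucleates at $T\le131$ GeV.**

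For SM+H6 itself the argument covers the whole range $T\le174$ GeV. It excludes $\Lambda\le525$ GeV and shows that $T_n$ cannot decrease as $\Lambda$ grows. Both statements agree with [4], and they disagree with the window and the trend reported in [1].

### 4.3 Early nucleation for $|\kappa_3-1|\le0.5$

We now drop positivity and assume only
$$
|c_n|\le2^{-n}/4 .\tag{4.4}
$$
This holds for every bounded tower with $|\kappa_3-1|\le1/2$. We bound $p$ from above at $\tau=1/7$, that is $T\approx93$ GeV.

At this temperature $y_t<\pi$, so (2.6) applies. The logarithmic terms of $V_{CW}$ and $j_F$ contribute to $p$ at most
$$
b_t\,x\Big[\frac32+\ln\frac{7m_t^2}{v^2}-\ln a_F\Big]\le0.015\,x .
$$

For the tower, write $w=1+x$ and sum the series:
$$
K\equiv\sum_n2^{-n}B_k=2x^2-8x+\frac{16x}{w},\qquad
\frac{\mathcal G(\frac12)}{x}=\frac Kx+\tau\Big[2-\frac{16}3\Big(\frac1w+\frac1{w^2}+\frac1{w^3}\Big)\Big].\tag{4.5}
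$$
At $\tau=1/7$, the function $\mathcal G(\frac12)/x$ has value $6$ and slope $-66/7$ at $x=0$. Its second derivative is $\frac{16}{21}(40w^{-3}-6w^{-4}-12w^{-5})\le\frac{352}{21}$.

By (2.4), $G_k$ can be negative only for $k\ge15$, and then $-G_k\le xk(k-14)/14$. Hence
$$
\sum_nc_nG_k\le\frac14\mathcal G(\tfrac12)+\frac x2\sum_{k\ge15}2^{3-k}\,\frac{k(k-14)}{14}\le\frac14\mathcal G(\tfrac12)+0.0006\,x .
$$
Collecting terms, with the upper bounds in (2.5) and (2.8),
$$
p(x,\tfrac17)\le0.111-1.34\,x+2.1\,x^2 .
$$

Now insert the profile $x(r)=\frac12e^{-r^2/R^2}$ in (4.1). With weight $x\,d^3r$, the averages of $x$ and $x^2$ are $2^{-5/2}$ and $3^{-3/2}/4$. The average of $p$ is then $\bar p<-0.024$, and
$$
S_3\le\frac{\pi^{3/2}v^3}{8\sqrt{E|\bar p|}}<6.2\text{ TeV},\qquad\frac{S_3}{T}<67 .
$$
Nucleation has therefore already taken place, so
$$
T_n\ge v/\sqrt7\approx93\text{ GeV}.\tag{4.6}
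$$

## 5 Multi-Higgs Productions and the Shape of the Potential

The trilinear coupling alone leaves the transition largely open. Take $\kappa_3=2.07$. In SM+H6 the origin is unstable below 94 GeV, so the transition occurs above that temperature. The tower $\rho=c_0\delta_{1/2}$ has the same $\kappa_3$ but violates (2.3). We now show how the higher couplings remove this ambiguity for positive towers.

The vertices $h^3,\dots,h^{N+2}$ fix $c_0,\dots,c_{N-1}$. These moments determine two positive discrete measures $\rho_\mp$ with the same first $N$ moments, called the principal representations [18]:

- For even $N$, $\rho_-$ is the Gauss quadrature rule of $\rho$. The measure $\rho_+$ is the Lobatto rule, whose nodes include both endpoints.
- For odd $N$, they are the Radau rules, with a node at $0$ for $\rho_-$ and at $1/2$ for $\rho_+$.

In degenerate cases the moments fix $\rho$ itself, and $\rho_\pm=\rho$.

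Interpolate $\mathcal G(t)$ by a polynomial of degree $N-1$ at the nodes of $\rho_\mp$, counting interior nodes twice. The polynomial has the same integral against $\rho$ and $\rho_\mp$. The remainder is $\partial_t^N\mathcal G(\tilde t)\prod_i(t-t_i)/N!$ for some $\tilde t\in[0,\frac12]$. By (4.2) it is non-negative for $\rho_-$ and non-positive for $\rho_+$.

The nodes do not depend on $x$ or $T$. With (4.1) we obtain
$$
V_-\le V\le V_+,\qquad S_3^-\le S_3\le S_3^+\qquad\text{for }T\le T_N\equiv v\sqrt{\frac2{2N+5}} .\tag{5.1}
$$
Consequently $T_n^+\le T_n\le T_n^-$ when these temperatures lie below $T_N$, and the critical temperatures are ordered in the same way. **The bounds are optimal, because $\rho_\pm$ are themselves positive towers with the given couplings.**

The gap closes geometrically. The same interpolation applied to $t^n$ shows $c_n^+\ge c_n^-$. Since $G_k\le1$,
$$
V_+-V_-\le E\int\frac{d\rho_+-d\rho_-}{1-t}.
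$$
Any polynomial of degree $N-1$ may be subtracted from $1/(1-t)$ in this integral. Put $t=(1+\sigma)/4$, so that $1/(1-t)=4/(3-\sigma)$. The best uniform approximation of $1/(3-\sigma)$ on $[-1,1]$ by such a polynomial has error $(3-2\sqrt2)^{N-1}/8$ [19]. Each measure has mass $c_0$, so
$$
0\le V_+-V_-\le c_0E\,(3-2\sqrt2)^{N-1}.\tag{5.2}
$$

| Final states | Nodes of $\rho_-$ | Nodes of $\rho_+$ | $T_N$ (GeV) | Bound on $(V_+-V_-)/c_0E$ |
|---|---|---|---|---|
| $hh$ | $0$ | $\frac12$ | 131 | 1 |
| $hh,\ hhh$ | $c_1/c_0$ | $0,\ \frac12$ | 116 | 0.172 |
| $hh,\ hhh,\ hhhh$ | $0,\ c_2/c_1$ | $\frac{c_1-2c_2}{c_0-2c_1},\ \frac12$ | 105 | 0.030 |

*Table 1. The extremal towers. Their weights are fixed by $c_0$ and, where there are two nodes, by $c_1$.*

### 5.1 Tri-Higgs production

From $0\le c_1\le c_0/2$ and (3.1), every positive tower obeys
$$
2\kappa_3-1\le\kappa_4\le6\kappa_3-5 .\tag{5.3}
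$$
SM+H6 lies on the upper edge. A measurement outside this wedge would exclude the whole class.

### 5.2 Four-Higgs production

The five-Higgs vertex is restricted through (3.1) by $c_1^2/c_0\le c_2\le c_1/2$. Measuring it would fix the potential between the two phases to 3% of $c_0E$. The cross-sections found in [1] are below 1 fb even at 100 TeV, so in practice the main gain comes from $\kappa_4$.

## 6 Results for Gravitational Wave Astronomy

We define the strength by the trace anomaly [21], in place of the latent heat used in [1]. At $T=T_n$,
$$
\alpha=\frac{-V+\frac T4\partial_TV}{\rho_R}\bigg|_{\rm broken},\qquad\frac{\beta}{H_n}=T\frac{d}{dT}\frac{S_3}{T},\qquad\rho_R=\frac{\pi^2g_*T^4}{30},\quad g_*=100 .
$$
Sound waves dominate the signal [1, 4]. As in [1], we use the fit of [20] with wall velocity $v_b=1$. Its peak value is
$$
\Omega_{sw}h^2=2.65\times10^{-6}\,\frac{H_n}{\beta}\Big(\frac{k_v\alpha}{1+\alpha}\Big)^2,\qquad k_v=\frac{\alpha}{0.73+0.083\sqrt\alpha+\alpha}.\tag{6.1}
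$$
The fit presupposes a bubble spacing below the Hubble radius, $\beta/H_n>(8\pi)^{1/3}$. We take $10^{-13}$ as a representative threshold for LISA.

Both $\alpha$ and $\beta/H_n$ are controlled by one function,
$$
Q\equiv(\tau\partial_\tau+x\partial_x)p=x+\tau+bx\big(\tfrac12-\ln x\big)+p_T+\sum_nc_n\Big[x\Big(\frac{B_k}x\Big)'+\frac\tau6(xB_k)'''\Big].\tag{6.2}
$$
The bounce is stationary under rescalings of $r$ and of $\phi$. This gives $\int V\,d^3r=-S_3/2$ and $\int\phi\,\partial_\phi V\,d^3r=-3S_3$, and hence $E\int x^2p'\,d^3r=-S_3$. Stationarity also gives $dS_3/dT=\int\partial_TV\,d^3r$. At the broken minimum, $p+xp'=0$. Combining these relations,
$$
\frac\beta{H_n}=\frac{S_3}T+\frac{2E}{T}\int xQ\,d^3r,\qquad
\alpha=\frac{9.81\times10^{-4}}{\tau^2}\,W,\quad W\equiv\frac x2(Q-p).\tag{6.3}
$$

In secs. 6.1 and 6.2 we assume (4.4), so that $\tau\ge1/7$ at nucleation.

### 6.1 Duration of the transition

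Each $B_k$ satisfies $(B_k/x)'\le0$, $B_k''\le0$ and $B_k'''\ge0$. The sum in (6.2) is therefore at least
$$
\frac14\Big[x\Big(\frac Kx\Big)'-\frac\tau6\big(xK'''-3K''\big)\Big]=\frac x2-\frac{4x}{w^2}+\frac\tau2-\frac{4\tau(1+2x)}{w^4}.
$$
Use (2.10) with $2\sqrt{\tau x}\le\tau+x$, and set $\xi=x/w\in[0,\frac12]$. Then
$$
Q\ge\tau\big[5.8-4(1+\xi)(1-\xi)^3\big]+x-4\xi(1-\xi).
$$
The bracket is positive, so we may set $\tau=1/7$. Since $x\ge\xi+\xi^2+\xi^3$, we get $7Q\ge1.8-13\xi+34\xi^2$. This quadratic has negative discriminant. Thus $Q>0$, and (6.3) gives
$$
\beta/H_n>140 .\tag{6.4}
$$

### 6.2 Strength of the transition

The thermal functions and the ring term cancel in $Q-p$. With the binomial probabilities $P_i=\binom{k-1}{i}x^iz^{k-1-i}$,
$$
W=x+b\Big(x-\frac{x^2}2\Big)+\sum_nc_ne_k,\qquad e_k=\frac{xB_k'}2-B_k+\frac{\tau k}6\,(1-P_0-P_1+P_2).
$$
From $0\le xB_k'\le B_k$ and $x\le B_k\le1$,
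$$
-1\le e_k\le-\frac x2+\frac{\tau k}3 .\tag{6.5}
$$

*The range $1/5\le\tau\le1/2$.* Here $|e_k|\le\max(1,k/6)$. So $W\le1.069+0.511$, and $\alpha<0.039$.

*The range $1/7\le\tau\le1/5$.* The origin is still locally stable at $T_n$, so $p(0,\tau)\ge0$. For any tower this implies
$$
\sum_nc_n\,\omega_k\ge2.272-6.17\,\tau,\qquad\omega_k=k\Big[1-\frac{\tau(k-1)}2\Big].\tag{6.6}
$$
Write $c_n=2^{-n}/4-d_n$, with $0\le d_n\le2^{-n-1}$. Since $\sum_n2^{-n}\omega_k=8-14\tau$, eq. (6.6) becomes $\sum_nd_n\omega_k\le2.67\tau-0.272\le0.262$. In this range $\omega_k\ge2.4-n(n-5)/10$, so
$$
2.4\sum_nd_n\le0.262+\sum_{n\ge6}2^{-n-1}\,\frac{n(n-5)}{10}=0.287 .
$$
Eq. (4.5) gives $xK'/2-K\le-2x$. For $d_n=0$ we therefore have $W\le\frac12+\frac b2+\frac23\tau<0.702$. By (6.5), the $d_n$ add at most $\sum_nd_n<0.120$. Hence $W<0.822$, and $\alpha<0.0396$.

In both ranges $\alpha<0.04$. With (6.1) and (6.4),
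$$
\Omega_{sw}h^2<7.3\times10^{-14}.\tag{6.7}
$$

### 6.3 The all-order window

It remains to treat a positive tower with $\kappa_3\ge2.7$. By sec. 4.2 it can nucleate only at $\tau>2/7$. Eq. (2.3) gives $0.85\le\sum_nc_n<1.069$, and (2.2) gives $\sum_nkc_n\le4\sum_nc_n$. Then (6.5) yields $W\le0.644+1.43\tau$, so $\alpha<0.013$. Thus $\Omega_{sw}h^2<1.5\times10^{-13}H_n/\beta$, which is below threshold.

Together with (6.7), this proves our main result:
$$
\boxed{\ \Omega_{sw}h^2\ge10^{-13}\ \Longrightarrow\ \begin{cases}|\kappa_3-1|>0.5&\text{for every bounded tower,}\\[2pt]1.5<\kappa_3<2.7&\text{for every positive tower.}\end{cases}}\tag{6.8}
$$

A measured $T_n$ also constrains tri-Higgs production. By (4.2), $\sum_nt^n\omega_k$ is convex in $t$ for $\tau\le2/9$, so it lies below its chord on $[0,\frac12]$. For a positive tower, (6.6) then gives
$$
3(1-\tau)\,c_0+2(5-11\tau)\,c_1\ge2.272-6.17\,\tau .
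$$
At $T_n=60$ GeV, the benchmark temperature of [1], this reads
$$
\kappa_4\le8.6\,\kappa_3-11.1 .\tag{6.9}
$$
Such a signal together with $\kappa_3<2.34$ would require operators beyond dimension six. At $\kappa_3=2$, for example, it implies $3\le\kappa_4\le6.1$, while SM+H6 predicts $\kappa_4=7$.

## 7 Summary and Conclusions

We have replaced the window on the scale of a single operator by bounds that hold for the entire tower $(H^\dagger H)^n$.

- For any bounded tower with $|\kappa_3-1|\le0.5$, the transition has $T_n\gtrsim93$ GeV, $\alpha<0.04$ and $\beta/H_n>140$.
- For any positive tower, a signal above $10^{-13}$ requires $1.5<\kappa_3<2.7$. Present di-Higgs data allow this whole range.
- For positive towers, the multi-Higgs couplings place the bubble action between those of two explicit models. These bounds are optimal, and the two potentials converge geometrically.

The numbers 1.5 and 2.7 are outer bounds and are not claimed to be optimal. For SM+H6 alone, the numerical studies [4, 6] remain more precise. Combining sec. 4.1 with the limit of [4] suggests an upper edge near 2.6, although the potential used there treats the scalar loops differently.

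The derivations hold for the potential (2.9) and the thermal criterion $S_3/T=140$. They omit derivative operators, thermal effects of the heavy fields, Higgs and Goldstone loops beyond order $T^2$, and higher loops, which can change GW amplitudes considerably [5]. The ordering (5.1) is unaffected by any correction to $V$ that is independent of the $c_n$. The bounds on $T_n$, $\alpha$ and $\beta/H_n$ do not use the fit (6.1), so they can be combined with other wall velocities and GW templates.
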